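# Exact limits on $D-\bar D$ mixing and rare $D$ decays from the non-unitary mixing matrix of the Littlest Higgs model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the tree-level $Zuc$ coupling $\zeta_0=|V_{14}V_{24}^*|$ of the Littlest Higgs model with general three-generation Yukawa couplings, without expanding in $v/f$. A single sum rule characterizes all mixings of the singlet quark that the model allows. If any part of the top-quark quadratic divergence is cancelled, then $\zeta_0\lesssim (v^2/2f^2)(m_um_c/m_t^2)^2\simeq 2\times10^{-17}\,({\rm TeV}/f)^2$. This is seven orders of magnitude below the smallest earlier estimate. We also find the attainable maximum as a function of the uncancelled fraction. If the cancellation is abandoned, $Z$ exchange can give the measured $D-\bar D$ mixing only for $|V_{14}|\simeq v/f$, and first-row unitarity then requires $f\gtrsim4.5$ TeV. One additional Yukawa coupling restores $\zeta_0\sim10^{-4}$ while keeping about 97% of the cancellation.

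## I. Introduction

Among the four neutral mesons that oscillate, only the $D^0$ tests flavor changing neutral currents (FCNCs) of up-type quarks. In the standard model (SM), the GIM mechanism [1] makes the short-distance amplitude very small, while the long-distance amplitude is hard to calculate [2]. The latest LHCb combination gives [3]

$$x_{12}=(4.2^{+0.4}_{-0.5})\times10^{-3},\qquad y_{12}=(6.18^{+0.17}_{-0.18})\times10^{-3},\tag{1}$$

and part of $x_{12}$ could come from new physics. The first row of the Cabibbo-Kobayashi-Maskawa (CKM) matrix also shows a small deficit [4],

$$\Delta_u\equiv1-|V_{ud}|^2-|V_{us}|^2-|V_{ub}|^2=(1.6\pm0.7)\times10^{-3}.\tag{2}$$

A weak singlet quark $T$ of charge $2/3$ affects both quantities [5,6]. It gives $\Delta_u=|V_{14}|^2$ and a $Zuc$ vertex of strength $\zeta_0\equiv|V_{14}V_{24}^*|$. For a generic singlet, $\zeta_0$ is a free parameter, limited by the mixing data to about $1.6\times10^{-4}$ [7].

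The Littlest Higgs model [8,9] contains such a quark, whose purpose is to cancel the top-quark quadratic divergence. Three different answers have been given for $\zeta_0$ in its three-generation version.

- Lee [10] estimated $\zeta_0\sim|V_{ub}V_{cb}|v^2/f^2\sim10^{-5}$. This value was applied to rare decays in Ref. [11].
- Chen, Geng and Yuan [12] argued that a tuned choice of couplings gives $\zeta_0\sim10^{-4}$, enough for the observed mixing and for enhanced rare decays.
- Fajfer and Kamenik [13], in the work closest to ours, expanded in $v/f$ and obtained $m_um_c/m_T^2\sim10^{-9}$ times a function of three free angles. They also observed that the tuning of Ref. [12] conflicts with the cancellation of the divergence.

In this paper we solve the mixing problem exactly. The new ingredient is that two rows of the mass matrix are proportional, apart from one entry. This makes $V_{i4}$ quadratic in the quark mass $m_i$, and it leads to an attainable upper limit on $\zeta_0$. It also allows us to classify the whole parameter space, including the tuned region that the expansion of Ref. [13] does not settle. We use the standard formalism for singlet quarks [14]. The model with T-parity has other sources of flavor violation [15] and is not considered.

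The mixing matrix and the limits on it are derived in Sec. II. Section III applies them to $D-\bar D$ mixing and rare $D$ decays, and Sec. IV contains our conclusions.

## II. Non-unitary mixing matrix in the Littlest Higgs model

### A. Mass matrix and quadratic divergence

We use the Yukawa interactions of Refs. [10,12],

$$\mathcal L_Y=\tfrac12\lambda_{\alpha\beta}f\,\epsilon_{ijk}\epsilon_{xy}\,\chi_{\alpha i}\Sigma_{jx}\Sigma_{ky}u'^c_\beta+\lambda_0f\,TT^c+{\rm h.c.}\tag{3}$$

Here $\chi_\alpha=(d_\alpha,u_\alpha,\delta_{\alpha3}T)$, $\Sigma$ is the $SU(5)/SO(5)$ field, and $\lambda$ is an arbitrary complex $3\times3$ matrix with rows $\lambda_1,\lambda_2,\lambda_3$. Since $u_3$ and $T$ lie in the same multiplet, both couple through the row $\lambda_3$. After rephasing the fields, the mass matrix is

$$M=\begin{pmatrix}a\lambda&0\\ b\lambda_3&M_0\end{pmatrix},\qquad a=\frac f{\sqrt2}\sin\frac{\sqrt2v}{f},\quad b=f\cos^2\frac{v}{\sqrt2f},\quad M_0=\lambda_0f .\tag{4}$$

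Its rows label the left-handed fields, and the dependence on $v$ is that of the one-generation case [16]. A triplet vacuum expectation value would change only $a$ and $b$. It is convenient to define

$$\varepsilon=\frac a{\sqrt{a^2+b^2}}=\frac vf\left[1+O(v^2/f^2)\right],\qquad m_*=\varepsilon M_0 .\tag{5}$$

The quadratically divergent part of the one-loop potential is proportional to

$${\rm Tr}\,MM^\dagger=\mu^2+(a^2+b^2)|\lambda_3|^2+M_0^2,\qquad \mu^2\equiv a^2\left(|\lambda_1|^2+|\lambda_2|^2\right).\tag{6}$$

The combination $a^2+b^2=f^2[1-\sin^4(v/\sqrt2f)]$ has no term of order $v^2$. Only $\mu^2$ therefore contributes to the Higgs mass term, where the SM would have $m_t^2$. Up to relative corrections of order $v^2/f^2$, the uncancelled fraction of the divergence is

$$\eta=\mu^2/m_t^2 .\tag{7}$$

The model is designed to have $\eta\ll1$. For $\eta\ge1$ it does no better than the SM.

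### B. Exact mixing elements

Let $U_LMU_R^\dagger=D={\rm diag}(m_u,m_c,m_t,m_T)$, with positive masses in increasing order. Let $e_1,\dots,e_4$ be the basis vectors of Eq. (4), and define the unit vectors

$$\hat y=\varepsilon e_4-\sqrt{1-\varepsilon^2}\,e_3,\qquad \theta=U_Le_4,\qquad\rho=U_Re_4,\qquad y=U_L\hat y .\tag{8}$$

The components $\theta_i=V_{i4}$ and $\rho_i$ give the $T$ content of the left- and right-handed mass eigenstates. The $4\times3$ CKM matrix obeys $VV^\dagger=1-\theta\theta^\dagger$, and the same matrix governs the $Z$ couplings. Every $V$ with this property can be obtained by a choice of the down-quark rotation.

A matrix has the form (4) if and only if

$$Me_4=M_0e_4,\qquad M^\dagger\hat y=m_*e_4 .\tag{9}$$

The first relation fixes the last column, and the second expresses the proportionality of the last two rows. In the mass basis they read $D\rho=M_0\theta$ and $Dy=m_*\rho$. Hence

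$$\boxed{\;\rho_i=\frac{m_i}{m_*}\,y_i,\qquad V_{i4}=\varepsilon\,\frac{m_i^2}{m_*^2}\,y_i\;}\tag{10}$$

with no approximation. The conditions $|\rho|=|y|=1$ become $\sum_i|\theta_i|^2/m_i^2=1/M_0^2$ and $\sum_i|\theta_i|^2/m_i^4=1/(\varepsilon^2M_0^4)$. Eliminating $M_0$ gives the sum rule

$$\boxed{\;\Big(\sum_i\frac{|V_{i4}|^2}{m_i^2}\Big)^2=\varepsilon^2\sum_i\frac{|V_{i4}|^2}{m_i^4}\;}\tag{11}$$

There is no further restriction on $\theta$. To see this, take any masses and any unit vector $\theta$ obeying Eq. (11), and set

$$M_0^{-2}=\theta^\dagger D^{-2}\theta,\qquad\rho=M_0D^{-1}\theta,\qquad y=\varepsilon M_0^2D^{-2}\theta .$$

Then $|\rho|=|y|=1$ and $y^\dagger\theta=\varepsilon$, so $(\varepsilon\theta-y)/\sqrt{1-\varepsilon^2}$ is a unit vector orthogonal to $\theta$. Choose a unitary $U_L$ with this vector as its third column and $\theta$ as its fourth, and a unitary $U_R$ with fourth column $\rho$. The matrix $U_L^\dagger DU_R$ satisfies Eq. (9), and therefore arises from Eq. (3).

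We can now identify what the earlier treatments omit. In the basis where $\lambda={\rm diag}(\hat\lambda_1,\hat\lambda_2,\hat\lambda_3)$, with increasing entries, write the last row of $M$ as $(bh_1,bh_2,bh_3,M_0)$. Because $\lambda_3\lambda^{-1}$ is a unit vector,

$$\sum_i|h_i|^2/\hat\lambda_i^2=1 .\tag{12}$$

References [12,13] treat the $h_i$ as independent of the $\hat\lambda_i$. Equation (12) is the source of the second power of $m_i$ in Eq. (10).

### C. Limit from the cancellation of the divergence

To use Eq. (10) we need a lower limit on $m_*$. Consider unit vectors $z=z_\perp+\gamma\hat y$, with $z_\perp$ in the span of $e_1$ and $e_2$. The row $z_\perp^\dagger M$ has no fourth entry, whereas $\hat y^\dagger M$ has only a fourth entry. Thus

$$|z^\dagger M|^2=|z_\perp^\dagger M|^2+|\gamma|^2m_*^2\le\max(\mu^2,m_*^2).$$

These vectors span a three-dimensional space, so one of them is orthogonal to both the $u_L$ and $c_L$ eigenvectors. For that vector $|z^\dagger M|^2\ge m_t^2$. It follows that

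$$\eta<1\quad\Longrightarrow\quad m_*\ge m_t .\tag{13}$$

Since $|y_iy_j|\le1/2$ for $i\ne j$, Eq. (10) gives, for every $\eta<1$,

$$\boxed{\;|V_{i4}V_{j4}^*|\le\frac{\varepsilon^2}{2}\,\frac{m_i^2m_j^2}{m_t^4},\qquad|\rho_i\rho_j^*|\le\frac{m_im_j}{2m_t^2}\;}\qquad(i\neq j).\tag{14}$$

No assumption has been made about $m_T$, the phases or the texture of $\lambda$. We take $v=246$ GeV and the representative TeV-scale running masses $m_u=1.1$ MeV, $m_c=0.53$ GeV and $m_t=150$ GeV (cf. Ref. [17]). Then

$$\zeta_0\lesssim2\times10^{-17}\Big(\frac{\rm TeV}{f}\Big)^2,\qquad|\rho_u\rho_c^*|\lesssim1.3\times10^{-8}.\tag{15}$$

### D. The attainable maximum

We next find the largest $\zeta_0$ at given $\varepsilon$ and $\eta<1$. Put $w_i=|y_i|^2$ and $\langle F\rangle=\sum_iw_iF(m_i^2)$. Equation (10), together with $\theta^\dagger D^2\theta=(MM^\dagger)_{44}$, fixes four moments:

$$\langle1\rangle=1,\quad\langle m^2\rangle=m_*^2,\quad\langle m^4\rangle=m_*^2M_0^2,\quad\langle m^6\rangle=m_*^2M_0^2\left(M_0^2+b^2|\lambda_3|^2\right).\tag{16}$$

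Define $S=m_t^2+m_T^2$ and $\hat\eta=\eta-(m_u^2+m_c^2)/m_t^2$. Equation (6) then gives

$$b^2|\lambda_3|^2=(1-\varepsilon^2)(S-M_0^2-\hat\eta\,m_t^2).$$

The polynomial $P(m^2)=(m_t^2-m^2)(m_T^2-m^2)$ vanishes for the two heavy quarks. Evaluating $\langle P\rangle$ and $\langle(1-m^2/m_*^2)P\rangle$ with Eq. (16), we obtain two exact relations:

$$\sum_{i=u,c}w_iP(m_i^2)=m_t^2m_T^2-m_*^2(S-M_0^2),\tag{17}$$

$$\sum_{i=u,c}w_iP(m_i^2)\Big(1-\frac{m_i^2}{m_*^2}\Big)=(1-\varepsilon^2)\,\hat\eta\,m_t^2M_0^2 .\tag{18}$$

Now let

$$W=w_u+w_c,\qquad\sigma=\frac{M_0^2}{m_T^2},\qquad\kappa=\varepsilon^2+(1-\varepsilon^2)\hat\eta,\qquad r=\frac{m_c^2}{m_t^2}\simeq10^{-5}.$$

We have $0<\sigma<1$, because $1/M_0^2$ is an average of the $1/m_i^2$ and $\varepsilon<1$ prevents it from being concentrated on $T$. For $i=u,c$ we have $P(m_i^2)=m_t^2m_T^2[1+O(r)]$, and Eq. (13) gives $m_i^2/m_*^2\le r$. At fixed $0<\hat\eta<1$, Eqs. (18) and (17) therefore give

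$$W=(1-\varepsilon^2)\hat\eta\,\sigma,\qquad\frac{m_*^2}{m_t^2}=\frac{1-\kappa\sigma}{1-\sigma},\tag{19}$$

with relative errors $O(r)$ uniformly in $\sigma$. We insert these into $\zeta_0\le\varepsilon^2Wm_u^2m_c^2/(2m_*^4)$ and maximize over $\sigma$. The result is

$$\boxed{\;\zeta_0^{\max}=\frac{\varepsilon^2(1-\varepsilon^2)}2\,\hat\eta\,g(\kappa)\Big(\frac{m_um_c}{m_t^2}\Big)^2\,[1+O(r)]\;}\tag{20}$$

where

$$g(\kappa)=\frac{\sigma_*(1-\sigma_*)^2}{(1-\kappa\sigma_*)^2},\qquad\sigma_*=\frac2{3-\kappa+\sqrt{(1-\kappa)(9-\kappa)}} .\tag{21}$$

Here $\sigma_*$ is the root in $(0,1)$ of the stationarity condition $\kappa\sigma^2-(3-\kappa)\sigma+1=0$.

It remains to show that this value is reached. Set $\sigma=\sigma_*$, $w_u=w_c=W/2$ and $m_T^2=m_*^2/(\varepsilon^2\sigma)$, and regard Eqs. (17) and (18) as equations for $W$ and $m_*^2$. At $r=0$ they form a nonsingular linear system with solution (19), so a nearby solution exists for small $r$. The first two moments in Eq. (16) then determine $w_t$ and $w_T$. At $r=0$ these are

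$$w_t=\frac{m_T^2(1-\kappa\sigma)}{m_T^2-m_t^2}>0,\qquad w_T=\frac{m_*^2-(1-W)m_t^2}{m_T^2-m_t^2}>0,$$

and they stay positive for small $r$. Equation (17) supplies the value of $\langle m^4\rangle$ in Eq. (16). Hence $\theta_i=\varepsilon m_i^2\sqrt{w_i}/m_*^2$ is a unit vector obeying Eq. (11). By Sec. II B it is realized in the model, and by Eq. (18) it has the prescribed $\eta$.

The function $g$ rises from $4/27$ at $\kappa=0$ to $1$ as $\kappa\to1$. The simple limit (14) on $\zeta_0$ is therefore optimal up to the factor $1-\varepsilon^2$. For $\eta=0.1$ and $f=1$ TeV, the maximum is $3\times10^{-19}$.

### E. Mixing without the cancellation

We now allow any $\eta$ and assume only $\varepsilon^2>5m_u^2/m_c^2$, which holds for $f\lesssim50$ TeV. Write $p_i=|V_{i4}|^2$ and

$$R=\sum_{j\ne u}p_j\frac{m_u^2}{m_j^2},\qquad Q=\sum_{j\ne u}p_j\frac{m_u^4}{m_j^4}.$$

These satisfy $0\le Q\le R<\varepsilon^2/5$. The sum rule (11) becomes

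$$F\equiv(p_u+R)^2-\varepsilon^2(p_u+Q)=0,$$

so $p_u$ equals one of the two roots

$$p_\pm=\tfrac12\Big[\varepsilon^2-2R\pm\varepsilon\sqrt{\varepsilon^2-4(R-Q)}\Big].\tag{22}$$

Using $1-t\le\sqrt{1-t}\le1$ for $0\le t\le1$, and $p_+p_-=R^2-\varepsilon^2Q$, we find two separated branches:

$$\text{(I)}\quad|V_{14}|^2\le\frac{R^2}{\varepsilon^2-3R},\qquad\qquad\text{(II)}\quad\varepsilon^2-3R\le|V_{14}|^2\le\varepsilon^2-R .\tag{23}$$

In both cases $R\le|V_{24}|^2m_u^2/m_c^2+m_u^2/m_t^2$.

On branch I we take $|V_{24}|\le0.2$, which accommodates even the large second-row deficit discussed in Ref. [7]. Then $R<1.8\times10^{-7}$, and

$$\zeta_0\lesssim1.5\times10^{-7}\,(f/{\rm TeV})\qquad\text{for }1\ {\rm TeV}\le f\le10\ {\rm TeV}.\tag{24}$$

On branch II we have $m_*^2=\varepsilon^2m_u^2/(p_u+R)\simeq m_u^2$. With Eq. (13), this gives

$$|V_{14}|\simeq\frac vf,\qquad\lambda_0\simeq\frac{m_u}v\simeq4\times10^{-6},\qquad\eta\ge1 .\tag{25}$$

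On this branch $T$ is the partner of the up quark, and the top divergence is not reduced at all.

Branch II is not empty. Fix $m_T$, $p_c$ and $p_t$ with $p_c+p_t<1-\varepsilon^2$, and let $p_T=1-p_u-p_c-p_t$. Then $F<0$ at $p_u=\varepsilon^2/2$ and $F>0$ at $p_u=\varepsilon^2$, so there is a root in between. Thus $\zeta_0\simeq\varepsilon|V_{24}|$ can be of order $10^{-4}$.

The tuning used in Ref. [12] points to the same corner. It requires $2h_1^2=2h_2^2=\sum_i|h_i|^2+\lambda_0^2$, which forces $\lambda_0=h_3=0$.

## III. $D-\bar D$ mixing and rare $D$ decays

### A. $D-\bar D$ mixing

Tree-level $Z$ exchange gives $\mathcal H=(G_F/\sqrt2)(V_{14}V_{24}^*)^2(\bar u\gamma_\mu P_Lc)^2$. Its contribution to the mixing parameter is [5,10]

$$x_D=\frac{\sqrt2}3G_Ff_D^2B_Dm_D\tau_D\,\zeta_0^2\simeq2.5\times10^5\,\zeta_0^2 ,\tag{26}$$

where we use $f_D\sqrt{B_D}=200$ MeV as in Ref. [12] and omit QCD running. To reproduce Eq. (1) one needs $\zeta_0\simeq1.3\times10^{-4}$. By Eqs. (15) and (24), this is impossible for $\eta<1$ and, for $f$ up to 10 TeV, anywhere on branch I.

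Only branch II remains, and there the model predicts

$$\Delta_u\simeq v^2/f^2 .\tag{27}$$

Exchange of the heavy boson $W_H$ does not alter this relation. All quark and lepton doublets couple to the same $SU(2)$ factor, so its effect cancels in the ratio of semileptonic to muon decay.

At two standard deviations, Eq. (2) gives $\Delta_u<3.0\times10^{-3}$, and hence $f\gtrsim4.5$ TeV on branch II. The scenario of Ref. [12], with $f\simeq1$ TeV, would have $\Delta_u\simeq0.06$. It is excluded without any appeal to naturalness.

The central value of Eq. (2) corresponds to $f\simeq6$ TeV, and the measured mixing then to $|V_{24}|\simeq3\times10^{-3}$. This is the known singlet explanation of the first-row deficit [6], with the mixing angle now fixed by $f$.

### B. Rare decays

The same vertex gives $\mathcal H=\sqrt2G_FV_{14}V_{24}^*(\bar u\gamma_\mu P_Lc)\,\bar\ell\gamma^\mu(g_V-g_A\gamma_5)\ell$, up to an overall sign, with $|g_A|=1/2$. The decay rates are therefore correlated with $x_D$ [12,18]. With $f_D=212$ MeV, and $m_c=1.4$ GeV in the inclusive rate, this amplitude alone gives

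$${\rm BR}(D^0\to\mu^+\mu^-)=\frac{G_F^2f_D^2m_\mu^2m_D\tau_D}{16\pi}\sqrt{1-\frac{4m_\mu^2}{m_D^2}}\;\zeta_0^2\simeq1.6\times10^{-3}\,\zeta_0^2,\tag{28}$$

$${\rm BR}(D^0\to X_u\nu\bar\nu)=\frac{G_F^2m_c^5\tau_D}{256\pi^3}\,\zeta_0^2\simeq0.057\,\zeta_0^2 .\tag{29}$$

The prefactor given for Eq. (28) in Ref. [12] is larger by a factor of $\pi$. Table I compares our limits with the earlier values of $\zeta_0$.

**Table I.** Contributions of left-handed $Z$ exchange, all evaluated with Eqs. (26), (28) and (29). The last two rows are upper limits. The last row uses Eq. (2) and $|V_{24}|\le0.2$.

| | $\zeta_0$ | $x_D$ | BR($\mu^+\mu^-$) | BR($X_u\nu\bar\nu$) |
|---|---|---|---|---|
| Ref. [12] | $1.5\times10^{-4}$ | $6\times10^{-3}$ | $4\times10^{-11}$ | $1\times10^{-9}$ |
| Ref. [10] | $10^{-5}$ | $3\times10^{-5}$ | $2\times10^{-13}$ | $6\times10^{-12}$ |
| Ref. [13]: $m_um_c/m_T^2$, $m_T=1$ TeV | $6\times10^{-10}$ | $9\times10^{-14}$ | $6\times10^{-22}$ | $2\times10^{-20}$ |
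| This work: $\eta<1$, $f\ge1$ TeV | $2\times10^{-17}$ | $10^{-28}$ | $6\times10^{-37}$ | $2\times10^{-35}$ |
| This work: any $\eta$, $f=1$–$4.5$ TeV | $7\times10^{-7}$ | $10^{-7}$ | $8\times10^{-16}$ | $3\times10^{-14}$ |

For $D\to X_u\gamma$, Ref. [12] found a direct CP asymmetry of about 3% at $\zeta_0=1.5\times10^{-4}$. It is linear in $\zeta_0$ for small $\zeta_0$, so with their coefficient it falls below $10^{-14}$ for $\eta<1$.

### C. Right-handed currents, scalars and loops

Since $\zeta_0$ is so small for $\eta<1$, we must ask whether another amplitude takes over.

Every neutral gauge boson couples universally to the three $u_\alpha$ and to the three $u'^c_\alpha$. Its flavor changing vertices are therefore proportional to $\theta\theta^\dagger$ or $\rho\rho^\dagger$. A neutral scalar shifts $a$ and $b$, and Eqs. (4) and (9) give its off-diagonal vertices as

$$\delta M_{ij}=\Big(\frac{\delta b}b-\frac{\delta a}a\Big)m_j\,\theta_i\theta_j^*-\frac{\delta b}b\,m_i\,\rho_i\rho_j^* .\tag{30}$$

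Equation (14) thus bounds every tree-level $c\to u$ vertex in the model.

The fields $T^c$ and $u'^c_\alpha$ have the same SM charges. The current $\rho\rho^\dagger$ therefore couples only to the heavy photon, which exists if both $U(1)$ factors are gauged, and to the $Z$ through mixing with it. The resulting operators have coefficients of order $\rho_u\rho_c^*/f^2$ for $|\Delta C|=1$ and $(\rho_u\rho_c^*)^2/f^2$ for $|\Delta C|=2$. Up to charge factors, we estimate at $f=1$ TeV

$$x_D\lesssim3\times10^{-12},\qquad{\rm BR}(\mu^+\mu^-)\lesssim10^{-21},\qquad{\rm BR}(X_u\nu\bar\nu)\lesssim4\times10^{-20}.$$

Heavy-photon exchange can thus dominate over the left-handed $Z$ vertex, but it remains far below the SM contributions [2,19]. For $\eta\ge1$ the bound on $\rho_u\rho_c^*$ does not apply and this exchange can be important. Our statements for that region concern only the mechanism based on $V_{14}V_{24}^*$.

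Loop amplitudes obey a selection rule. Switch off the down-type Yukawa couplings and use the basis of Eq. (12). The vector-like phase symmetry of generation $i$ is then broken only by $h_i$. At any loop order, a $c\to u$ vertex must contain $h_1h_2^*$ or its conjugate.

To bound this factor, note that the last row of $M^{-1}$ is $\hat y^\dagger/m_*$, so

$$(MM^\dagger)^{-1}=\big[(a^2\lambda\lambda^\dagger)^{-1}\oplus0\big]+\hat y\hat y^\dagger/m_*^2 .\tag{31}$$

For $\eta<1$, the last term shifts each eigenvalue by at most $1/m_t^2$. Hence $a\hat\lambda_{1,2}=m_{u,c}[1+O(r)]$, and Eq. (12) gives $|h_1h_2|\lesssim m_um_c/(2v^2)$.

All other diagrams change flavor through the down-type Yukawa couplings, as in the SM. We have not computed the loop coefficients. Operators with a new flavor structure generated at the cutoff lie outside Eq. (3) and are not covered.

### D. A coupling that restores the effect

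The suppression comes from the two relations in Eq. (9). If only the first holds, as in the other mass matrix considered in Ref. [13], one still has $\zeta_0\le m_um_c/(2M_0^2)$. For $M_0$ near a TeV, a large effect requires the first relation to fail.

We therefore add the term $\tfrac12kf\epsilon_{ijk}\epsilon_{xy}\chi_{1i}\Sigma_{jx}\Sigma_{ky}T^c$, with a new coupling $k>0$. It is allowed when hypercharge is the only gauged $U(1)$. It places $ak$ in the $(1,4)$ entry of $M$ and adds $a^2k^2$ to $\mu^2$.

Take first $\lambda={\rm diag}(0,0,\lambda_{33})$, so that $\mu=ak$. The massless left-handed states are $e_2$ and

$$z=\frac{m_*e_1-\mu\hat y}{\sqrt{m_*^2+\mu^2}} .$$

At first order, small entries $\lambda_{\alpha\beta}$ with $\alpha,\beta\le2$ generate an arbitrary mass matrix for these two states. We may thus choose $u_L$ and $c_L$ to be $(z\pm e_2)/\sqrt2$. Neglecting the light masses,

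$$\zeta_0=\frac{\varepsilon^2}2\,\frac{\mu^2}{m_*^2+\mu^2}\simeq\frac{v^2}{2f^2}\,\frac{\lambda_{33}^2}{\lambda_{33}^2+\lambda_0^2}\;\eta\qquad(\eta\ll1).\tag{32}$$

The last step uses $m_t^2\simeq m_*^2\lambda_{33}^2/(\lambda_{33}^2+\lambda_0^2)$.

For $\lambda_0=\lambda_{33}$ and $f=2$ TeV, the value $\zeta_0=1.3\times10^{-4}$ needs only $\eta\simeq0.03$. Equations (28) and (29) then give branching ratios of $3\times10^{-11}$ and $1\times10^{-9}$. This example shows that the effect is compatible with the cancellation; it is not a global fit.

## IV. Conclusions

We have obtained the quark mixing of the three-generation Littlest Higgs model in exact form. The allowed values of $V_{i4}$ are precisely the unit vectors that satisfy the sum rule (11).

If the singlet quark reduces the top divergence by any amount, the $Zuc$ coupling is of fourth order in the light-quark masses. It is then below $2\times10^{-17}({\rm TeV}/f)^2$, and its attainable maximum is given by Eq. (20). This replaces the earlier values of $10^{-4}$, $10^{-5}$ and $10^{-9}$. The other tree-level $c\to u$ vertices are also too small to observe.

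The large $Z$-mediated effects proposed in Ref. [12] survive only when $T$ is the partner of the up quark. In that case the top divergence is uncancelled, $\Delta_u\simeq v^2/f^2$ and $f\gtrsim4.5$ TeV. A large effect can coexist with the cancellation if the model is extended, and a single Yukawa coupling of $T^c$ to a light doublet is sufficient.
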